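\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FP}{{\rm FP}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title[Minimizers of the $p$-frame potential]{Minimizers of the $p$-frame potential with more than $d+1$ vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frame potential, Regular simplices, Repeated orthonormal bases}

\begin{abstract}
The $p$-frame potential of unit vectors $x_1,\ldots,x_N\in\R^d$ is $\sum_{i\ne j}|\ip{x_i,x_j}|^p$. For $0<p<2$, Xu and Xu found its minimizers when $N=d+1$. We extend their theorem to $N=d+m$: the minimizers are orthogonal unions of $m$ regular simplices whenever simplices of the optimal size fit into $\R^d$. When $m$ divides $d$, we find the minimizers for every $p\in(0,2)$. We also prove that for all $N$ and $d$ the repeated orthonormal basis is the unique minimizer if $p<\ln3/\ln2$, and this constant is best possible. Finally, we determine the exact exponent at which the repeated basis stops being optimal when $k=\lfloor N/d\rfloor$ equals $1$ or exceeds an absolute constant. This confirms a conjecture of Glazyrin and Park for all but finitely many $k$.
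\end{abstract}
\maketitle

\section{Introduction}
\subsection{The $p$-frame potential}
Let $S(N,d)$ be the set of families $X=\{x_i\}_{i=1}^N$ of unit vectors in $\R^d$, with repetitions allowed. For $p>0$, the \emph{$p$-frame potential} of $X$ is
\[
\FP_p(X):=\sum_{i=1}^N\sum_{j\ne i}|\ip{x_i,x_j}|^p .
\]
We study its minimizers over $S(N,d)$ for $0<p<2$. Families that differ by an orthogonal map, a permutation and sign changes have the same potential, and we identify them.

Two kinds of families will appear. A \emph{regular simplex with $n\ge2$ vertices} consists of $n$ unit vectors with mutual inner products $-1/(n-1)$. We call $X\in S(d+m,d)$ a \emph{union of $m$ simplices} if it consists of $m$ regular simplices in mutually orthogonal subspaces, together with an orthonormal basis of the orthogonal complement of their span. If every simplex has $k+1$ vertices, we write $X=L^d_{k,m}$. This family exists exactly when $mk\le d$, and its potential is $m(k+1)k^{1-p}$.

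For $N=kd+m$ with $0\le m<d$, the \emph{repeated orthonormal basis} $O_N^d$ contains $m$ vectors of an orthonormal basis $k+1$ times and the others $k$ times. For every $p$,
\begin{equation}\label{onb}
\FP_p(O^d_N)=2kN-k(k+1)d .
\end{equation}
Since $\FP_p(X)$ is nonincreasing in $p$, the exponents for which $O_N^d$ is a minimizer form an interval. We denote its right endpoint by $\bar p(N,d)$.

\subsection{Related work}
Ehler and Okoudjou \cite{EO} showed that $O^d_N$ is the minimizer for all $p<2$ when $d\mid N$. Put
\[
p_0:=0,\qquad p_k:=\frac{\ln(k+2)-\ln k}{\ln(k+1)-\ln k}\quad(k\ge1).
\]
These numbers increase from $p_1=\ln3/\ln2\approx1.585$ to $2$. For $N=d+1$, Xu and Xu \cite{XX} proved that $L^d_{k,1}$ is the unique minimizer for $p\in(p_{k-1},p_k)$ when $k<d$, and for $p\in(p_{d-1},2)$ when $k=d$. This had been conjectured by Chen, Gonzales, Goodman, Kang and Okoudjou \cite{Chen}.

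Less is known for larger $N$. For $N=d+m$ with $1\le m<d$, Glazyrin and Park \cite{GP} proved
\[
\bar p(d+m,d)\ge \frac{2\ln(1+1/(2m))}{\ln(1+1/m)} .
\]
The right side is below $1.17$ and tends to $1$ as $m$ grows. In the plane they obtained $\bar p(N,2)\ge1.3$, which Ben Av, Chen, Goldberger, Kang and Okoudjou \cite{BenAv} raised to $\ln3/\ln2$. For arbitrary $N$ and $d$, a recent theorem of Lavi on matrices of bounded rank \cite[Theorem 5.4]{Lavi} gives $\bar p(N,d)\ge1$. The expected behavior is as follows.

\begin{conjecture}[\cite{Park,GP}]\label{conj}
For $N=kd+m$ with $k\geq 1$ and $1\le m<d$, the number $\bar p(N,d)$ depends only on $k$, and it tends to $2$ as $k\to\infty$.
\end{conjecture}

\subsection{Our contributions}
The case $m=1$ of our first result is the theorem of \cite{XX}.

\begin{theorem}\label{T1}
Let $d,m,k\ge1$ and $X\in S(d+m,d)$. For $p\in(p_{k-1},p_k]$ we have
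\begin{equation}\label{main}
\FP_p(X)\ge m(k+1)k^{1-p}.
\end{equation}
This bound is attained if and only if $mk\le d$. Moreover:
\begin{enumerate}[{\rm (i)}]
\item If $p\in(p_{k-1},p_k)$, equality holds if and only if $X=L^d_{k,m}$.
\item If $p=p_k$, equality holds if and only if $X$ is a union of $m$ simplices, each with $k+1$ or $k+2$ vertices.
\item If $d=mk$, then \eqref{main} holds for all $p\in(p_{k-1},2)$, with equality if and only if $X=L^d_{k,m}$.
\end{enumerate}
\end{theorem}

The second result has no restriction on $N$.

\begin{theorem}\label{T2}
Let $N=kd+m$ with $k\ge1$ and $0\le m<d$. Then $O^d_N$ is the unique minimizer of $\FP_p$ over $S(N,d)$ whenever
\[
0<p<\max\Big\{\frac{\ln 3}{\ln 2},\ \frac{2k}{k+1}\Big\}.
\]
\end{theorem}

In particular, $\bar p(N,d)\ge 2-2/(k+1)$ uniformly in $d$ and $m$, which gives the limit predicted in Conjecture \ref{conj}. To state the exact value, let $p_k^*$ be the largest $p$ such that
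\begin{equation}\label{pstar}
2\Big(\frac{1-c}{2}\Big)^{p/2}+kc^p\ge1\qquad\text{for all }c\in[0,1].
\end{equation}

\begin{theorem}\label{T3}
There is an absolute constant $k_0$ with the following property. Let $N=kd+m$ with $k\ge 1$ and $1\le m<d$. Then $\bar p(N,d)\le p_k^*$. If $k=1$ or $k\ge k_0$, then
\[
\bar p(N,d)=p_k^*,
\]
and $O_N^d$ is the unique minimizer for $0<p<p_k^*$. Furthermore,
\[
p_1^*=\frac{\ln3}{\ln2},\qquad p_k^*=2-\frac{1+o(1)}{2k\ln2}\quad(k\to\infty).
\]
\end{theorem}

We have not computed $k_0$. For $2\le k<k_0$ we prove only the bounds in Theorems \ref{T2} and \ref{T3}, so Conjecture \ref{conj} remains open for these $k$. The value $p_2^*\approx1.778$ is consistent with the numerical prediction for $N=5$, $d=2$ in \cite{BenAv}. Table \ref{tab} collects our results.

\begin{table}[ht]
\caption{Unique minimizers of the $p$-frame potential}\label{tab}
\small
\begin{tabular}{|l|l|l|}
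\hline
$N$ & $p$ & Minimizer\\ \hline
$d+m$, \ $mk\le d$ & $(p_{k-1},p_k)$ & $L^d_{k,m}$ (Theorem \ref{T1})\\ \hline
$d+m$, \ $mk=d$ & $(p_{k-1},2)$ & $L^d_{k,m}$ (Theorem \ref{T1})\\ \hline
any $N\ge d$ & $(0,\ln3/\ln2)$ & $O_N^d$ (Theorem \ref{T2})\\ \hline
$\lfloor N/d\rfloor=k$ & $(0,2k/(k+1))$ & $O_N^d$ (Theorem \ref{T2})\\ \hline
$\lfloor N/d\rfloor=k\ge k_0$, \ $d\nmid N$ & $(0,p_k^*)$, sharp & $O_N^d$ (Theorem \ref{T3})\\ \hline
\end{tabular}
\end{table}

\subsection{Organization}
Section 2 derives Theorem \ref{T1} from an inequality for orthogonal projections, which is proved in Section 3. Section 4 derives Theorem \ref{T2} from Theorem \ref{T1} and an elementary lemma, which is proved in Section 5. Section 6 contains the proof of Theorem \ref{T3}. Throughout, $G=(\ip{x_i,x_j})$ is the Gram matrix of $X$.

\section{Proof of Theorem \ref{T1}}

Let $q_k:=p_k/(p_k-1)$ for $k\ge1$. It is the solution $q$ of
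\begin{equation}\label{qk}
k(k+1)^{1-q}=(k+1)(k+2)^{1-q}.
\end{equation}
We write $J_n$ for the $n\times n$ matrix of ones. The main ingredient is the next lemma, whose proof is given in Section 3.

\begin{lemma}\label{proj}
Let $k\ge1$, and let $P$ be a real orthogonal projection matrix of rank $m$. For $q=q_k$,
\begin{equation}\label{Pq}
\sum_{i\ne j}|P_{ij}|^q\le m\,k(k+1)^{1-q}.
\end{equation}
If equality holds, then after conjugation by a signed permutation matrix, $P$ is the direct sum of a zero matrix and $m$ blocks $J_n/n$, each with $n\in\{k+1,k+2\}$.
\end{lemma}

Working with the kernel of $G$ is an idea of Bukh and Cox \cite{BC}, which was applied to frame potentials in \cite{GP,XX}. The use of H\"older's inequality below follows \cite{XX}, where the rank one case of Lemma \ref{proj} was proved by a different method.

\begin{proof}[Proof of Theorem \ref{T1}]
The families listed in the theorem give equality, because $(k+1)k^{1-p_k}=(k+2)(k+1)^{1-p_k}$. They exist exactly when $mk\le d$. It remains to prove the bound and to exclude other equality cases.

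Let $P$ be the orthogonal projection onto an $m$-dimensional subspace of $\ker G$. Let $p>1$ and $q=p/(p-1)$. Since $\tr(GP)=0$,
\begin{equation}\label{holder}
m=-\sum_{i\ne j}G_{ij}P_{ij}\le \FP_p(X)^{1/p}\Big(\sum_{i\ne j}|P_{ij}|^q\Big)^{1/q}.
\end{equation}
Hence \eqref{Pq} for this $q$ implies \eqref{main}.

Suppose in addition that equality holds in \eqref{holder} and that $P$ has the block form of Lemma \ref{proj}. Then $G_{ij}=-\lambda P_{ij}^{q-1}$ for $i\ne j$, with a constant $\lambda>0$. So $G$ is block diagonal, with constant off-diagonal entries in each block. As $GP=0$, these entries equal $-1/(n-1)$ in a block of size $n$. Thus $X$ is a union of $m$ simplices whose sizes are the block sizes of $P$. Taking $p=p_k$ proves (ii).

(i) Let $k\ge2$, so that $q_k<q<q_{k-1}$. By Lemma \ref{proj} and \eqref{qk}, inequality \eqref{Pq} holds at both $q_k$ and $q_{k-1}$. As functions of $q$, its left side is log-convex and its right side is log-linear. So \eqref{Pq} holds at $q$, and equality at $q$ forces equality at both endpoints. In that case every block has size $k+1$.

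If $k=1$, then $\FP_p(X)\ge\FP_{p_1}(X)\ge2m$. Equality forces $|G_{ij}|\in\{0,1\}$ for all $i,j$, and then (ii) gives $X=L^d_{1,m}$.

(iii) Now $N=m(k+1)$, so $m$ blocks with at least $k+1$ indices each must all have size $k+1$. Moreover,
\[
\sum_{i\ne j}P_{ij}^2=m-\sum_iP_{ii}^2\le m-\frac{m^2}{N}=\frac{mk}{k+1},
\]
which is \eqref{Pq} for $q=2$. Interpolating between $2$ and $q_k$ as in (i) settles $p\in(p_k,2)$. The remaining $p$ are covered by (i) and (ii).
\end{proof}

\section{Proof of Lemma \ref{proj}}

Put $n:=k+1$, $s:=q_k-2$ and $g(z):=z^s(1-z)$. By \eqref{qk},
\[
g\Big(\frac1n\Big)=g\Big(\frac1{n+1}\Big)=\Gamma:=k(k+1)^{1-q_k}.
\]
We have $s>0$, since $g$ would otherwise be strictly decreasing. So $g$ increases up to $s/(1+s)$ and decreases afterwards. Therefore $g>\Gamma$ exactly on $(\frac1{n+1},\frac1n)$, and
\[
\frac1n<s<\frac1{n-1}.
\]
Let $c:=s/(2+s)$, and note that $c<1/(n+1)$. We replace $g$ on $[0,c]$ by its tangent line at $c$:
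\[
\kappa(z):=\begin{cases}c^s(1-2c+z),&0\le z\le c,\\ g(z),&c\le z\le1.\end{cases}
\]

\begin{lemma}\label{La}
If $0\le z\le a\le1$, then $(az)^{s/2}\le a^{1+s}+\kappa(z)$. In particular, $g\le\kappa$.
\end{lemma}
\begin{proof}
Let $z\ge c$. Equality holds at $a=z$. For $a\ge z$, the derivative of $a^{1+s}-(az)^{s/2}$ in $a$ is at least $a^{s-1}((1+s)c-s/2)\ge0$.

Let $z\le c$, and write $a=cA$ and $z=cY$. The weighted AM--GM inequality gives
\[
a^{1+s}+\kappa(z)=c^s\big(cA^{1+s}+cY+(1-2c)\big)\ge c^sA^{c(1+s)}Y^c\ge c^s(AY)^{s/2}.
\]
The last step uses $A\ge Y$, $c\le s/2$ and $c(2+s)=s$. Finally, $a=z$ gives $g\le\kappa$.
\end{proof}

\begin{lemma}\label{Lb}
Every probability vector $(z_j)$ satisfies $\sum_jz_j\kappa(z_j)\le\Gamma$. Equality holds only if it is uniform on $n$ or $n+1$ indices.
\end{lemma}
\begin{proof}
Let $f(z):=z\kappa(z)$. Then $f''=2c^s>0$ on $(0,c)$, while on $(c,1)$
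\[
-f''(z)=(1+s)\big((2+s)z^s-sz^{s-1}\big)
\]
is positive and increasing. Take a maximizer of $\sum_j f(z_j)$ among probability vectors of a given length, and assume that its value is at least $\Gamma$. By strict convexity, at most one coordinate lies in $(0,c)$. By strict concavity, all coordinates in $[c,1]$ have a common value $x$. If no coordinate lies in $(0,c)$, the vector is uniform on some number $l$ of indices. Its value is then $g(1/l)$, and the lemma follows.

Suppose that some coordinate $y$ lies in $(0,c)$. Since $\kappa(y)<g(c)<\Gamma$, we must have $g(x)>\Gamma$, that is, $\frac1{n+1}<x<\frac1n$. As $0<y<\frac1{n+1}$, exactly $n$ coordinates equal $x$. Thus $t\mapsto f(t)+nf((1-t)/n)$ has a local maximum at $y$. This gives $2nc^s\le-f''(x)<-f''(1/n)$, or
\begin{equation}\label{second}
2n(nc)^s<(1+s)(2+s-sn).
\end{equation}
If $n\ge3$, then $s<1/2$ and $nc>2/5$. The left side of \eqref{second} exceeds $6\sqrt{2/5}>3$, while the right side is below $(1+s)^2<9/4$. If $n=2$, then $s=\ln2/\ln(3/2)-1\in(2/3,3/4)$ and $2c>1/2$. The left side exceeds $4\cdot2^{-3/4}>9/4$, while the right side is $(1+s)(2-s)\le9/4$. Both cases contradict \eqref{second}.
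\end{proof}

\begin{proof}[Proof of Lemma \ref{proj}]
Discard the zero rows and columns of $P$. Set
\[
t_i:=P_{ii}>0,\qquad w_{ij}:=P_{ij}^2,\qquad z_{ij}:=w_{ij}/t_i .
\]
Since $P^2=P$, each $(z_{ij})_j$ is a probability vector with $z_{ii}=t_i$. Since $P$ is positive semidefinite, $z_{ij}\le t_j$. Also $(t_jz_{ij})(t_iz_{ji})=w_{ij}^2$. The AM--GM inequality and Lemma \ref{La} therefore give
\[
2w_{ij}^{s/2}\le(t_jz_{ij})^{s/2}+(t_iz_{ji})^{s/2}\le t_j^{1+s}+\kappa(z_{ij})+t_i^{1+s}+\kappa(z_{ji}).
\]
Multiply by $w_{ij}/2$ and sum over $i\ne j$. Using $\sum_{j\ne i}w_{ij}=t_i(1-t_i)$, then $g\le\kappa$, and then Lemma \ref{Lb}, we obtain
\begin{align*}
\sum_{i\ne j}|P_{ij}|^{q_k}&\le\sum_it_i\Big(t_ig(t_i)+\sum_{j\ne i}z_{ij}\kappa(z_{ij})\Big)\\
&\le\sum_it_i\sum_jz_{ij}\kappa(z_{ij})\le\Gamma\sum_it_i=m\Gamma .
\end{align*}

If equality holds, each $(z_{ij})_j$ is uniform on $n$ or $n+1$ indices, one of which is $i$. So $t_i\in\{\frac1n,\frac1{n+1}\}$, and $P_{ij}\ne0$ implies $|P_{ij}|=t_i=t_j$. Since $P$ is the Gram matrix of its own columns, any two columns are either orthogonal or equal up to sign. This is the stated block form.
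\end{proof}

\section{Proof of Theorem \ref{T2}}

Fix $d$ and $p\in(1,2)$. For a family $X$ of unit vectors in $\R^d$, of any size, set
\[
F_k(X):=\FP_p(X)-2k|X|+k(k+1)d .
\]
We aim to prove that
\begin{equation}\label{goal}
F_k(X)\ge0\quad\text{for all }X.
\end{equation}
By \eqref{onb}, this implies that $O_N^d$ is a minimizer when $\lfloor N/d\rfloor=k$. It also implies uniqueness for every smaller exponent. Indeed, a minimizer for a smaller exponent must then have $|G_{ij}|\in\{0,1\}$ for all $i,j$. So it repeats the vectors of an orthonormal basis $n_1,\ldots,n_d\geq 0$ times. Then $0=F_k=\sum_r(n_r-k)(n_r-k-1)$, which forces $n_r\in\{k,k+1\}$.

Since $\FP_p(X)\ge\FP_2(X)\ge|X|^2/d-|X|$, the function $F_k$ attains its minimum. From now on $X=\{x_i\}_{i=1}^N$ is a minimizer of $F_k$. Write
\[
U(v):=\sum_{j}|\ip{v,x_j}|^p,\qquad U_i:=U(x_i),\qquad\psi(t):=|t|^{p-1}{\rm sgn}\,t .
\]
Adding, deleting or moving one vector cannot decrease $F_k$. This gives, respectively,
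\begin{equation}\label{opt}
U(v)\ge k\ \text{ for all unit }v,\qquad U_i\le k+1,\qquad\sum_j\psi(G_{ij})x_j=U_ix_i .
\end{equation}
In particular, $X$ spans $\R^d$. Let $Q$ be the orthogonal projection onto the range of $G$, and put $\ell_i:=Q_{ii}$. Then
\begin{equation}\label{Q}
\sum_i\ell_i=d,\qquad\sum_jG_{ij}Q_{ij}=1,\qquad\sum_jQ_{ij}^2=\ell_i .
\end{equation}
Define
\[
\varphi(w):=w^{p/2}-w,\quad w_{ij}:=G_{ij}^2,\quad\rho_i:=\sum_jw_{ij},\quad\Phi_i:=\sum_j\varphi(w_{ij}),
\]
so that $U_i=\rho_i+\Phi_i$. Let $\delta_i:=2k+1-U_i-k(k+1)\ell_i$. By \eqref{Q} and the Cauchy--Schwarz inequality, $\ell_i\ge1/\rho_i$. Hence
\begin{equation}\label{delta}
F_k(X)=-\sum_i\delta_i,\qquad\delta_i\le\frac{(\rho_i-k)(k+1-\rho_i)}{\rho_i}-\Phi_i\le\frac1{4k}-\Phi_i .
\end{equation}

For the exponent $\ln3/\ln2$ we delete a random basis from $X$ and use induction on $k$. Deleting a basis is the analogue of deleting a clique in the classical proof of Tur\'an's theorem, and a pair of vectors is deleted in the planar proofs of \cite{GP,BenAv}. The estimate that we need is proved in Section 5.

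\begin{lemma}\label{row}
Let $p=\ln3/\ln2$. Suppose that $g_j\in[-1,1]$ and $c_j\in\R$ satisfy $\sum_jg_jc_j=\sum_jc_j^2=R$. If $V:=\sum_j|g_j|^p\ge1$, then
\[
\sum_j|g_j|^pc_j^2+(1+2R)V\ge2R(1+R).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
We prove \eqref{goal} for each of the two exponents.

\emph{Case 1: $p=2k/(k+1)$ and $k\ge2$.} We show that $\delta_i\le0$ for every $i$. By \eqref{delta}, we may assume that $\rho_i=k+u$ with $0<u<1$. The function $w^{p/2}$ is concave and $0\le w_{ij}\le1$, so $U_i\ge k+u^{p/2}$. Therefore
\[
\delta_i\le k+1-u^{p/2}-\frac{k(k+1)}{k+u}=\frac{(k+1)u}{k+u}-u^{k/(k+1)}\le0,
\]
because $u^{1/(k+1)}\le(k+u)/(k+1)$ by the AM--GM inequality.

\emph{Case 2: $p=\ln3/\ln2$.} For $k=1$, \eqref{goal} is trivial if $|X|\le d$ and follows from \eqref{main} otherwise. Let $k\ge2$, and assume \eqref{goal} for $k-1$. Let $B\subset\{1,\ldots,N\}$ be the determinantal random set with kernel $Q$. That is, $B$ has $d$ elements and $\Pr(A\subset B)=\det(Q_{ij})_{i,j\in A}$ for every $A$ (see \cite{Lyons}). Counting terms gives
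\[
F_k(X)-F_{k-1}(\{x_i\}_{i\notin B})=2\sum_{i\in B}U_i-\sum_{i,j\in B,\ i\ne j}|G_{ij}|^p-2N .
\]
Take expectations, and use the induction hypothesis and $2\ell_i\ell_j\le\ell_i^2+\ell_j^2$:
\begin{align*}
F_k(X)&\ge2\sum_i\ell_iU_i-\sum_{i\ne j}|G_{ij}|^p(\ell_i\ell_j-Q_{ij}^2)-2N\\
&\ge\sum_i\Big(2\ell_iU_i-2-\sum_{j\ne i}|G_{ij}|^p(\ell_i^2-Q_{ij}^2)\Big).
\end{align*}
Fix $i$. For $j\ne i$ put $g_j=G_{ij}$ and $c_j=Q_{ij}/\ell_i$. By \eqref{Q} and \eqref{opt}, the hypotheses of Lemma \ref{row} hold with $R=1/\ell_i-1$ and $V=U_i-1\ge1$. The $i$-th summand above equals
\[
\ell_i^2\Big(\sum_{j\neq i}|g_j|^pc_j^2+(1+2R)V-2R(1+R)\Big),
\]
which is nonnegative. Hence $F_k(X)\ge0$.
\end{proof}

\section{Proof of Lemma \ref{row}}

Let $\gamma:=2/p=\log_34=1.261859\ldots$. For $v\in[0,1]$ set
\[
\xi(v):=v-v^\gamma,\qquad K(v):=\frac{1-v}{1-v^{\gamma-1}},\qquad r(v):=K(v)-2-2v,
\]
where $K(1):=1/(\gamma-1)$. Note that $\xi(v)K(v)=v(1-v)$.

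\begin{lemma}\label{calc}
\begin{enumerate}[{\rm (i)}]
\item On $[0,1]$ we have $K<4$ and $r\le0.02$.
\item If $r(v)>0$, then $v>1/3$ and $\xi(v)>0.075$.
\item The function $\xi$ is subadditive, it decreases on $[1/2,1]$, and $\xi(1-t)\le\xi(t)$ for $0\le t\le1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $a=\gamma-1\in(0,1)$ we have
\[
K(v)=\frac1a\int_0^1(1-t+tv^a)^{(1-a)/a}\,dt .
\]
The power mean $(1-t+tv^a)^{1/a}$ is increasing and concave in $v$, and so is its $(1-a)$-th power. Thus $K$ is increasing and concave, and $K\le1/a<4$.

Direct evaluation gives
\[
r(1/3)=0,\quad r(4/9)=0.0149\ldots,\quad r'(4/9)=0.0048\ldots,\quad r(3/5)=-0.005\ldots.
\]
By concavity, $r\le0.02$ everywhere and $r\le0$ outside $(1/3,3/5)$. The function $\xi$ is concave, with $\xi(1/3)=1/12$ and $\xi(3/5)=0.0751\ldots$. This proves (i) and (ii).

For (iii), use that $\xi$ is concave with $\xi(0)=0$ and $\xi'(1/2)<0$. Also, $\xi(t)-\xi(1-t)$ is concave on $[0,1/2]$ and vanishes at both ends.
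\end{proof}

\begin{proof}[Proof of Lemma \ref{row}]
Put $v_j:=|g_j|^p$, $Z:=\sum_jv_jc_j^2$ and $D:=V-R$. The Cauchy--Schwarz inequality gives $R\le\sum_jg_j^2=\sum_jv_j^\gamma$, so
\begin{equation}\label{D}
D\ge\sum_j\xi(v_j)\ge0 .
\end{equation}
The lemma is trivial if $V\ge2R$, so we assume $D<R$. Set
\[
W:=(1+2R)\sum_j\frac{v_j^\gamma}{2R+v_j}.
\]
Applying the Cauchy--Schwarz inequality with weights $2R+v_j$ gives $R^2\le(Z+2R^2)W/(1+2R)$. Hence
\[
Z+(1+2R)V-2R(1+R)\ge(1+2R)\Big(\frac{R^2}{W}-(R-D)\Big).
\]
Since $R^2/(R-D)=V+D^2/(R-D)$, it suffices to show that
\begin{equation}\label{WV}
W-V=\sum_j\xi(v_j)\frac{K(v_j)-1-2R}{2R+v_j}\le\frac{D^2}{R-D}.
\end{equation}
If $R\ge3/2$, every term of the sum is nonpositive. So let $R<3/2$, and write $W-V=\Sigma_1+\Sigma_2$, where
\[
\Sigma_1:=\sum_j\xi(v_j)\frac{r(v_j)+2D}{2R+v_j},\qquad\Sigma_2:=\sum_j\xi(v_j)\frac{1-2(V-v_j)}{2R+v_j}.
\]

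We first claim that $r(v_j)\le D(v_j+2D)/(R-D)$. This is clear if $r(v_j)\le0$. Otherwise $v_j>1/3$ and $D>0.075$ by Lemma \ref{calc} and \eqref{D}, so the right side exceeds $0.024>r(v_j)$. The claim is equivalent to
\[
\frac{r(v_j)+2D}{2R+v_j}\le\frac D{R-D}.
\]
Together with \eqref{D}, it yields $\Sigma_1\le D^2/(R-D)$.

It remains to show that $\Sigma_2\le0$. Let $v_1$ be the largest $v_j$, and put $t:=V-v_1$. If $t\ge1/2$, every term of $\Sigma_2$ is nonpositive. If $t<1/2$, then $V\ge1$ gives $V-v_j\ge v_1\ge1-t$ for $j\ne1$. By Lemma \ref{calc}(iii),
\[
\Sigma_2\le\frac{1-2t}{2R+v_1}\Big(\xi(v_1)-\sum_{j\ne1}\xi(v_j)\Big)\le\frac{1-2t}{2R+v_1}\big(\xi(1-t)-\xi(t)\big)\le0 .
\]
This proves \eqref{WV}.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We begin with the upper bound. Take two unit vectors in a plane with inner product $-c$, each repeated $k$ times, and add their unit bisector. The potential of these $2k+1$ vectors is
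\[
2k(k-1)+2k\Big(2\Big(\frac{1-c}2\Big)^{p/2}+kc^p\Big).
\]
For $p>p_k^*$ and a suitable $c$, this is less than $2k^2=\FP_p(O^2_{2k+1})$. If $1\le m<d$, then $O_N^d$ contains $O^2_{2k+1}$ as an orthogonal summand, which we can replace by this family. Hence $\bar p(N,d)\le p_k^*$.

For $k=1$, the choice $c=1/2$ in \eqref{pstar} gives $p_1^*\le\ln3/\ln2$. So Theorem \ref{T2} settles this case.

Next let $p=2-t/k$ with $t>0$ fixed. The left side of \eqref{pstar} is at least
\[
2^{t/(2k)}(1-c)+kc^2\ge2^{t/(2k)}-\frac{2^{t/k}}{4k}=1+\frac{2t\ln2-1+o(1)}{4k},
\]
and at $c=1/(2k)$ it has this same expansion. This proves the asymptotic formula for $p_k^*$.

It remains to prove \eqref{goal} for $p=p_k^*$ and large $k$. We keep the notation of Section 4, so $X$ minimizes $F_k$ and we must show that $\sum_i\delta_i\le0$. Below, $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ and are uniform in $d$, $X$ and all indices. Put
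\[
\eps:=2-p,\qquad\eta(w):=\tfrac14w\log_2(1/w).
\]
Since $k\eps\to1/(2\ln2)=0.72\ldots$ and $\varphi(w)=w(w^{-\eps/2}-1)$, we have
\begin{equation}\label{phi}
(1-o(1))\,\eta(w)\le k\varphi(w),\qquad\varphi(w)\le\eps\qquad(0\le w\le1).
\end{equation}
Moreover, $k\varphi\to\eta$ in $C^2$ on compact subsets of $(0,1]$. Call an index $i$ \emph{active} if $\delta_i>0$. For active $i$, \eqref{delta} and \eqref{phi} give
\begin{equation}\label{active}
k<\rho_i<k+1,\qquad\sum_jw_{ij}\log_2(1/w_{ij})\le2 .
\end{equation}

Our first lemma says that a vector close to an active vector coincides with it.

\begin{lemma}\label{cluster}
There is an absolute constant $\theta>0$ such that the following holds for large $k$. If $i$ is active and $w_{ij}>1-\theta$, then $x_j=\pm x_i$.
\end{lemma}
\begin{proof}
Let $\theta\le1/200$, and put $I:=\{l:w_{il}>1-\theta\}$. By \eqref{active},
\begin{equation}\label{size}
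\sum_{l\notin I}w_{il}\le2/\theta,\qquad k-2/\theta\le|I|\le2k .
\end{equation}
Change signs so that $G_{il}>0$ for $l\in I$. Then $\|x_l-x_i\|^2<2\theta$ for these $l$. Suppose that $j\in I$ and $x_j\ne x_i$. Set
\[
v:=\frac{x_i-x_j}{\|x_i-x_j\|},\qquad v_l:=\ip{v,x_l},\qquad m_l:=\max\{|G_{il}|,|G_{jl}|\}.
\]
We omit the indices with $m_l=0$, for which $v_l=0$. The last two relations in \eqref{opt} give
\[
\sum_l\big(\psi(G_{il})-\psi(G_{jl})\big)(G_{il}-G_{jl})=(U_i+U_j)(1-G_{ij})\le(k+1)\|x_i-x_j\|^2 .
\]
Since $\psi'(t)=(1-\eps)|t|^{-\eps}$, it follows that
\begin{equation}\label{upper}
\sum_lv_l^2m_l^{-\eps}\le\frac{k+1}{1-\eps}\le k+2 .
\end{equation}

For $l\in I$ we have $|v_l|\le3\sqrt\theta$ and $w_{il},w_{jl}\ge1-8\theta$. So \eqref{opt} and \eqref{size} yield
\[
\sum_{l\notin I}|v_l|^p\ge\frac k2,\qquad\sum_{l\notin I}m_l^p\le U_i+U_j-2|I|(1-8\theta)\le16\theta k+2+\frac4\theta .
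\]
There is an absolute constant $M$ such that $(1+20\eps)z^p-z^2\le M\eps$ for all $z\ge0$. Indeed, the left side is nonpositive for $z\ge e^{20}$ and at most $(20e^{40}+1)\eps$ otherwise. For $l\notin I$ we apply this with $z=|v_l|/m_l$. For $l\in I$ we use $v_l^2m_l^{-\eps}\ge v_l^2\ge|v_l|^p-\eps$. Summing gives
\[
\sum_lv_l^2m_l^{-\eps}\ge U(v)-2k\eps+10k\eps-M\eps\Big(16\theta k+2+\frac4\theta\Big).
\]
Fix $\theta$ with $16M\theta\le1$. Then the right side is at least $k+7k\eps-o(1)$, which contradicts \eqref{upper}.
\end{proof}

A \emph{cluster} is a set $C=\{j:x_j=\pm x_i\}$ with $i$ active. All of its indices are active, and we write $w_{Cj}:=w_{ij}$. By Lemma \ref{cluster} and \eqref{size},
\begin{equation}\label{C}
|C|=k+O(1),\qquad\sum_{j\notin C}w_{Cj}=O(1),\qquad w_{Cj}\le1-\theta\quad(j\notin C).
\end{equation}
If $j$ lies in another cluster $C'$, then \eqref{active} gives $|C'|w_{Cj}\log_2(1/w_{Cj})\le2$, so $w_{Cj}=o(1/k)$. Thus distinct clusters are almost orthogonal.

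Fix a small absolute constant $\sigma\le1/32$, to be specified in Lemma \ref{block}. We call $j\notin C$ a \emph{neighbor} of $C$ if $w_{Cj}>\sigma$. For large $k$, neighbors are not active. By \eqref{C}, a cluster has $O(1)$ neighbors. The next two lemmas compare the positive contribution of a cluster with the negative contribution of its neighbors. Put
\[
h(a):=a(1-a)-\eta(a).
\]

\begin{lemma}\label{demand}
For large $k$, every cluster $C$ has a neighbor, and
\[
\sum_{i\in C}\delta_i\le\sum_{j\text{ neighbor of }C}\big(h(w_{Cj})-e_C+o(1)\big).
\]
Here $e_C=0$ if $C$ has exactly one neighbor, and $e_C$ is a positive absolute constant otherwise.
\end{lemma}
\begin{proof}
Let $\beta$ be the $1$-periodic function equal to $t(1-t)$ on $[0,1]$. For $a,b\in[0,1]$,
\begin{equation}\label{beta}
\beta(a)+\beta(b)-\beta(a+b)=2\min\{ab,(1-a)(1-b)\}\ge0 .
\end{equation}
For $i\in C$, \eqref{delta} gives $0<k\delta_i\le\beta(\rho_i)-k\Phi_i$. If $w\le\sigma$, then $\beta(w)\le w\le k\varphi(w)$ by \eqref{phi}. Since $\beta$ is periodic and subadditive,
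\[
0<k\delta_i\le\beta\Big(\sum_jw_{Cj}\Big)-\sum_jk\varphi(w_{Cj}),
\]
where both sums run over the neighbors of $C$. In particular, a neighbor exists. If there are at least two, then \eqref{beta} and \eqref{C} give
\[
\beta\Big(\sum_jw_{Cj}\Big)\le\sum_j\beta(w_{Cj})-2\min\{\sigma^2,\theta^2\}.
\]
Share this gain equally among the $O(1)$ neighbors, and use $|C|/k=1+o(1)$ and $k\varphi\to\eta$.
\end{proof}

\begin{lemma}\label{supply}
Let $j$ be a neighbor of exactly the clusters $C_1,\ldots,C_n$, where $n\ge1$, and put $a_r:=w_{C_rj}$. Then $n=O(1)$ and
\[
\delta_j+\sum_{r=1}^nh(a_r)\le o(1).
\]
Unless $n=2$ and $|a_1-\frac12|,|a_2-\frac12|\le\sigma$, the left side is at most a negative absolute constant for large $k$.
\end{lemma}
\begin{proof}
Assume $a_1\ge\cdots\ge a_n$, and put $b:=1-a_1\in[\theta,1-\sigma]$. Any bounded number of clusters is represented by vectors with Gram matrix $I+o(1)$. By Bessel's inequality, $n\le2/\sigma$ and $\sum_ra_r\le1+o(1)$.

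We estimate $\Phi_j$ from below. The cluster $C_r$ contributes $\eta(a_r)+o(1)$. Since $U_j\ge k$, the indices $l$ outside these clusters satisfy
\[
\sum_lw_{jl}^{p/2}\ge k\Big(1-\sum_ra_r\Big)-O(1).
\]
Fix a small $\zeta>0$. By \eqref{C}, all but $O_\zeta(1)$ of these $l$ have $w_{C_1l}\le\zeta^2$, and hence $|G_{jl}|\le\sqrt b+\zeta$. For such $l$,
\[
\varphi(w_{jl})\ge w_{jl}^{p/2}\big(1-(\sqrt b+\zeta)^\eps\big).
\]
Letting $k\to\infty$ and then $\zeta\to0$, we get
\[
\Phi_j\ge\sum_r\eta(a_r)+\Big(1-\sum_ra_r\Big)\frac{\eta(b)}b-o(1).
\]
Put $\chi(a):=2\eta(a)-a(1-a)$. By \eqref{delta}, $\delta_j+\sum_rh(a_r)\le-\Lambda+o(1)$, where
\[
\Lambda:=\sum_r\chi(a_r)+\Big(1-\sum_ra_r\Big)\frac{\eta(b)}b .
\]
By continuity and compactness, it suffices to show the following. If $a_r\in[\sigma,1-\theta]$ and $\sum_ra_r\le1$, then $\Lambda>0$ except when $n=2$ and $a_1=a_2=1/2$, in which case $\Lambda=0$.

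The function $\chi(a)/a=\frac12\log_2(1/a)-1+a$ is strictly decreasing on $(0,1/2]$ and vanishes at $1/2$. This settles the case $a_1\le1/2$. If $a_1>1/2$, then $a_r\le b<1/2$ for $r\ge2$, and so
\[
\Lambda\ge\chi(a_1)+\min\{\chi(b),\eta(b)\}.
\]
Since $\eta(t)\ge t(1-t)/(4\ln2)$, we have $\chi(a_1)+\eta(b)\ge(\frac3{4\ln2}-1)a_1b>0$. Also $\chi(a_1)+\chi(b)=\frac12(H(b)-4b(1-b))$, where $H$ is the binary entropy in bits. This is positive, because $1-H(b)$ is a power series in $(1-2b)^2$ with no constant term and with positive coefficients of sum $1$.
\end{proof}

We call $j$ a \emph{bridge} if it is a neighbor of exactly two clusters $C_1,C_2$, neither of them has another neighbor, and $|w_{C_rj}-\frac12|\le\sigma$ for $r=1,2$. Here the previous lemmas leave no room for error terms, so we need an exact estimate.

\begin{lemma}\label{block}
If $\sigma$ is small enough and $k$ is large, then $\sum_{i\in I}\delta_i\le0$ for every bridge $j$, where $I:=C_1\cup C_2\cup\{j\}$.
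\end{lemma}
\begin{proof}
By \eqref{active}, the sum of $w_{C_rl}$ over $l\notin C_r\cup\{j\}$ is at most $2/\log_2(1/\sigma)$, which we may assume is below $1/4$. Since $k<\rho_i<k+1$ for $i\in C_r$, we get $|C_1|=|C_2|=k$.

Represent the two clusters by unit vectors $b_1,b_2$ with $\ip{b_1,b_2}=-c\le0$. Recall that $c^2=o(1/k)$. Write $x_j=\sqrt{1-\tau}\,y+\sqrt\tau\,e$, where $y$ is a unit vector in the plane of $b_1,b_2$ and $e$ is a unit vector orthogonal to it (the second term is absent if $\tau=0$). Then $\tau\le3\sigma$. It follows that $|G_{il}|\le4\sqrt\sigma$ for all $i\in I$ and $l\notin I$. If $\sigma$ is small enough, these entries satisfy
\begin{equation}\label{omega}
|G_{il}|^p\ge\omega^2G_{il}^2,\qquad\omega:=1+3/k .
\end{equation}

\emph{Step 1: reduction to the plane.} Let $S:=\sum_ix_ix_i^T$ and $S_I:=\sum_{i\in I}x_ix_i^T$. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the nonzero eigenvalues of $S_I$, with orthonormal eigenvectors $e_a$. If $\tau=0$, we omit $\lambda_3$. Put $\mu_a:=\ip{(S-S_I)e_a,e_a}\ge0$. Since $\ell_i=\ip{S^{-1}x_i,x_i}$, we have
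\[
\sum_{i\in I}\ell_i=\sum_a\lambda_a\ip{S^{-1}e_a,e_a}\ge\sum_a\frac{\lambda_a}{\lambda_a+\mu_a},\qquad\sum_{i\in I,\ l\notin I}G_{il}^2=\sum_a\lambda_a\mu_a .
\]
Let $A:=\sqrt{k(k+1)}$. Minimizing over $\mu\ge0$ shows that
\[
\omega^2\lambda\mu+\frac{A^2\lambda}{\lambda+\mu}\ge\Psi(\lambda):=A^2-(A-\omega\lambda)_+^2 .
\]
With \eqref{omega}, this gives
\begin{equation}\label{Isum}
\sum_{i\in I}(U_i+A^2\ell_i)\ge\sum_{i,l\in I}|G_{il}|^p+\sum_a\Psi(\lambda_a).
\end{equation}

We have $\lambda_1\ge k$ and $\lambda_2\ge k(1-c)$. Hence $\Psi(\lambda_1)=A^2$ and $\Psi(\lambda_2)\ge A^2-(kc-2)_+^2$. If $\tau>0$, then $\lambda_3\le\tau$ and
\[
\lambda_3=\frac{k^2(1-c^2)\tau}{\lambda_1\lambda_2}\ge\frac{k^2(1-c^2)\tau}{(k+1/2)^2},
\]
so $\Psi(\lambda_3)\ge(2k+5)\lambda_3\ge2k\tau$. Set
\[
T:=|\ip{y,b_1}|^p+|\ip{y,b_2}|^p,\qquad B:=kc^p-\frac{(kc-2)_+^2}{2k}\ge\frac{kc^2}2 .
\]
The first sum on the right of \eqref{Isum} is at least $2k^2+1+2k^2c^p+2k(1-\tau)T$. So the right side of \eqref{Isum} is at least
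\[
2k^2+1+2A^2+2k\big(B+(1-\tau)T+\tau\big).
\]
If $B+T\ge1$, this is at least $(2k+1)^2$, which is the assertion of the lemma.

\emph{Step 2: $B+T\ge1$.} Place $b_1,b_2$ at angles $\pm\alpha$, where $\cos2\alpha=-c$ and $\alpha=\pi/4+o(1)$. Place $y$ at angle $t$, where we may assume $|t|\le\pi/2$. Then
\[
T=T(t)=1-c\cos2t+\varphi(\cos^2(\alpha+t))+\varphi(\cos^2(\alpha-t)).
\]
If $\cos2t\le0$, then $T\ge1$. If $kc\ge2$, then $B+T\ge kc^2/2+1-c\ge1$. So assume $\cos2t>0$ and $kc<2$, whence $B=kc^p$. Both $\cos^2(\alpha\pm t)$ equal $\frac12+O(\sigma)$, so $t=O(\sigma)$. The implied constants here do not depend on $\sigma$.

If $kc\le2/5$, then $\eta(1/2)=1/8$ gives
\[
k(B+T-1)\ge(kc)^2-kc+\tfrac14-O(\sigma)-o(1)\ge\tfrac1{100}-O(\sigma)-o(1)>0
\]
for small $\sigma$. If $2/5<kc<2$, then for $|u|\le|t|$ we have
\[
kT''(u)=4kc+2\eta''(\tfrac12)+O(\sigma)+o(1)\ge\frac85-\frac1{\ln2}-O(\sigma)-o(1)>0
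\]
for small $\sigma$. Since $T$ is even, $T(t)\ge T(0)=2((1-c)/2)^{p/2}$. Now $B+T\ge1$ by \eqref{pstar}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T3}]
Fix $\sigma$ as in Lemma \ref{block}, and let $k$ be large. The sets $I$ attached to different bridges are disjoint, and each contributes at most $0$ to $\sum_i\delta_i$. A cluster outside these sets has no bridge among its neighbors. We bound its contribution by Lemma \ref{demand} and group the resulting terms by neighbor. A neighbor $j$ that is not a bridge then accounts for
\[
\delta_j+\sum_{r=1}^n\big(h(w_{C_rj})-e_{C_r}\big)+o(1).
\]
Either the second assertion of Lemma \ref{supply} applies to $j$, or $e_{C_r}>0$ for some $r$. In both cases this quantity is negative for $k\ge k_0$, where $k_0$ is an absolute constant. All remaining indices are not active, so they have $\delta_i\le0$.

Therefore $F_k(X)=-\sum_i\delta_i\ge0$. This is \eqref{goal} for $p=p_k^*$. As shown in Section 4, it implies that $\bar p(N,d)\ge p_k^*$ and that $O_N^d$ is the unique minimizer for $p<p_k^*$.
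\end{proof}

\end{document}
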